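# A short proof of the edge-spectral Turán theorem for color-critical graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Liu and Zhang proved that if $F$ is color-critical with $\chi(F)=r+1\ge 4$ and $m$ is large, then every $F$-free graph with $m$ edges satisfies $\lambda^2\le(1-1/r)2m$, with equality exactly for regular complete $r$-partite graphs. The known proofs rest on stability theorems. We deduce the full statement, in about a page, from the classical edge bound of Simonovits. The key observation is that the Motzkin–Straus program with capped weights has an optimal solution with bounded denominator. No stability theorem or removal lemma is needed. An appendix derives the classical bound from Turán's theorem.

## 1. Introduction

Graphs are finite and simple, and $\lambda(G)$ is the largest eigenvalue of the adjacency matrix of $G$. A graph is *color-critical* if deleting some edge lowers its chromatic number. We give a new proof of the main theorem of Li, Liu and Zhang [7, Theorem 1.5], which extends Nikiforov's theorem for cliques [9].

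**Theorem 1.** *Let $F$ be color-critical with $\chi(F)=r+1\ge4$. If $m$ is sufficiently large and $G$ is an $F$-free graph with $m$ edges, then*
$$\lambda^2(G)\le\Bigl(1-\frac1r\Bigr)2m.$$
*Equality holds if and only if $G$ is a regular complete $r$-partite graph, apart from isolated vertices.*

Let $K_r[s]$ be the complete $r$-partite graph with parts of size $s$. Let $K_r^+[s]$ be obtained from it by adding one edge inside a part. The only extremal result used in the proof is the following weak form of Simonovits's critical-edge theorem of 1968 [10].

**Theorem S.** *For all $r,s\ge2$ there is a positive integer $n_0(r,s)$ such that every $K_r^+[s]$-free graph on $n\ge n_0(r,s)$ vertices has at most $(1-\frac1r)\frac{n^2}{2}$ edges.*

We need no information about the extremal or near-extremal graphs in Theorem S. Since $\lambda\ge 2m/n$, Theorem 1 implies Theorem S for $r\ge3$, so every proof of Theorem 1 must either use it or reprove it. The appendix gives an elementary proof of it.

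### Previous proofs

We know of three proofs of Theorem 1.

* Li, Liu and Zhang [7] start from the edge-spectral stability theorem of their companion paper [6]. They then refine the resulting partition and control the exceptional vertices with a perturbation bound for the Perron vector.
* Fang, Lin and Zhai [4] deduce it from a stronger counting theorem. Their proof uses the removal lemma, progressive induction and spectral stability.
* Li [5] obtains it as a case of a theorem on walks. He combines a bound on the entries of the Perron vector, taken from [6], with a weighted Turán theorem for color-critical graphs. He proves the weighted theorem using a blow-up, the removal lemma, Erdős–Simonovits stability, random sampling and an exact estimate near a complete $r$-partite graph.

### What is new

Our outline is that of Li [5]. We show that the squared Perron entries are small, and then apply a weighted Turán inequality through Nikiforov's Cauchy–Schwarz step [9]. The contribution is a short proof of each ingredient.

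The main one is Lemma 2, which is Li's weighted theorem. We use the weight shifting of Motzkin and Straus [8] to show that optimal weights can be realized *exactly* by a blow-up with *bounded* multiplicities. Theorem S applies directly to this blow-up. This replaces the whole removal and stability argument.

Lemma 3 bounds the Perron entries with a single chain of inequalities. The equality case then follows from the optimality conditions. The proof also gives the explicit range
$$m>27\,n_0(r,t^2)^2,\qquad t=|V(F)|.$$

## 2. The proof

Fix $F$ as in Theorem 1 and put
$$p=1-\frac1r,\qquad t=|V(F)|,\qquad N=n_0(r,t^2).$$
Deleting a critical edge makes $F$ $r$-colorable, so $F\subseteq K_r^+[t]$.

For a graph $G=(V,E)$ with adjacency matrix $A$, define
$$f(y)=y^{\mathsf T}Ay,\qquad P=\Bigl\{y\in[0,1]^V:\ \sum_v y_v=N\Bigr\}.$$
Sums over $uv\in E$ count each edge once, and $e_v$ is the unit vector at $v$.

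Suppose that $y$ maximizes $f$ on $P$. Let $z$ be a vector with sum zero that is supported on $\{v:0<y_v<1\}$. Then $y+\varepsilon z\in P$ for all small $\varepsilon$ of either sign. Since
$$f(y+\varepsilon z)=f(y)+2\varepsilon\, z^{\mathsf T}Ay+\varepsilon^2z^{\mathsf T}Az,$$
we have
$$z^{\mathsf T}Ay=0\qquad\text{and}\qquad z^{\mathsf T}Az\le0. \tag{1}$$

**Lemma 2.** *If $G$ is $F$-free, then $f(y)\le pN^2$ for every $y\in P$.*

*Proof.* We may assume that $P\neq\emptyset$. Among the maximizers of $f$ on $P$, choose $y$ so that $Q=\{v:0<y_v<1\}$ is as small as possible.

Let $u,v\in Q$ be distinct and put $z=e_u-e_v$. By (1), $z^{\mathsf T}Ay=0$. If $u$ and $v$ were non-adjacent, then also $z^{\mathsf T}Az=0$. We could then shift weight from $v$ to $u$, without changing $f$, until one of them left $Q$. This contradicts the choice of $y$. So $Q$ is a clique, and $|Q|<t$ because $G$ is $F$-free.

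Since $Q$ is a clique, any distinct $u,v\in Q$ satisfy
$$0=(Ay)_u-(Ay)_v=y_v-y_u+\sum_{w\notin Q}(A_{uw}-A_{vw})\,y_w .$$
The last sum is an integer and $|y_u-y_v|<1$, so $y_u=y_v$. Thus $y$ is constant on $Q$. Its sum over $Q$ is the integer $N-\sum_{w\notin Q}y_w$. Hence $ky$ is an integer vector, where $k=\max\{1,|Q|\}\le t$.

Form a graph $G'$ by replacing each vertex $v$ with $ky_v\le t$ copies. Two copies are adjacent exactly when their originals are adjacent in $G$. Then $G'$ has $kN\ge N$ vertices and $k^2f(y)/2$ edges.

Suppose that $G'$ contains $K_r^+[t^2]$. Each of its $r$ parts comes from a set of at least $t$ vertices of $G$. These $r$ sets are pairwise completely joined, and they are disjoint because copies of one vertex are non-adjacent. One of them spans an edge. So $G\supseteq K_r^+[t]\supseteq F$, a contradiction.

Theorem S therefore applies to $G'$ and gives $k^2f(y)\le p(kN)^2$. ∎

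**Lemma 3.** *Let $G$ have $m\ge1$ edges, and let $x$ be a non-negative unit eigenvector for $\lambda=\lambda(G)$. If $\lambda^2\ge 4m/3$, then $x_v^2\le 6/\lambda$ for every vertex $v$.*

*Proof.* Let $M=\max_v x_v$. The eigenvalue equation gives $\lambda M\le\sum_v x_v$, and $\sum_{uv\in E}x_ux_v=\lambda/2$. Using $\min\{x_u,x_v\}\le\sqrt{x_ux_v}$ and then Cauchy–Schwarz, we get
$$\lambda^2M\le\sum_v\lambda x_v=\sum_{uv\in E}(x_u+x_v)\le\sum_{uv\in E}\bigl(M+\sqrt{x_ux_v}\bigr)\le mM+\sqrt{m\lambda/2}. \tag{2}$$
Since $m\le3\lambda^2/4$, this gives $\lambda^2M/4\le\sqrt{3\lambda^3/8}$, that is, $M^2\le6/\lambda$. ∎

**Proof of Theorem 1.** A regular complete $r$-partite graph on $n$ vertices has $\lambda=pn$ and $2m=pn^2$, so it attains equality.

Now let $G$ be $F$-free, with $m>27N^2$ edges and no isolated vertices. Suppose that $\lambda^2\ge2pm$. It suffices to show that $\lambda^2=2pm$ and that $G$ is regular complete $r$-partite.

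*The inequality.* As $r\ge3$, we have $\lambda^2\ge4m/3>36N^2$. Let $x$ be a non-negative unit eigenvector for $\lambda$, and put $y_v=Nx_v^2$. Lemma 3 gives $y_v\le6N/\lambda<1$, so $y\in P$. By Cauchy–Schwarz and Lemma 2,
$$\lambda^2=\Bigl(2\sum_{uv\in E}x_ux_v\Bigr)^2\le4m\sum_{uv\in E}x_u^2x_v^2=\frac{2m}{N^2}\,f(y)\le2pm. \tag{3}$$

*The structure.* Equality holds throughout (3). Hence $y$ maximizes $f$ on $P$, and $x_ux_v=\lambda/(2m)>0$ on every edge. In particular $0<y_v<1$ for all $v$, so (1) holds for every vector $z$ with sum zero.

Suppose that $uv$ is an edge and a third vertex $w$ is adjacent to neither end. Then $z=e_u+e_v-2e_w$ has $z^{\mathsf T}Az=2$, contrary to (1). So non-adjacency is an equivalence relation, and $G$ is complete multipartite.

By (1) with $z=e_u-e_v$, all entries of $Ay$ are equal. Their common value is $f(y)/N=pN$. Since $(Ay)_v$ is the total $y$-weight outside the part containing $v$, every part has weight $N-pN=N/r$. So there are exactly $r$ parts.

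Finally, since $r\ge3$, any two vertices $u,v$ have a common neighbor $w$. Then $x_ux_w=x_vx_w$ gives $x_u=x_v$. Thus $y$ is constant, and the $r$ parts have equal size. ∎

## 3. Remarks

**The weighted theorem.** The proof of Lemma 2 works unchanged for $r=2$. Dividing $y$ by $N$ gives Li's weighted Turán theorem [5] for every color-critical $F$ with $\chi(F)\ge3$ and all probability vectors with entries at most $1/N$.

**Perron entries.** If $\lambda^2\ge(1+\delta)m$ with $\delta>0$, then (2) and $\lambda\le\sqrt{2m}$ give
$$\max_vx_v\le\delta^{-1}(2m)^{-1/4}.$$
This improves the bound $\delta^{-4}m^{-1/4}$ of [6]. The first two steps of (2) are standard, and are used for the same purpose in [4]. There the vertices are then split according to the size of their entries. Bounding the minimum by the geometric mean avoids this split.

## Appendix. An elementary proof of Theorem S

We use only Turán's theorem: a $K_{r+1}$-free graph on $h$ vertices has at most $ph^2/2$ edges, where $p=1-1/r$. The route is classical. We find an edge lying in many copies of $K_{r+1}$, a *joint* in the sense of Bollobás and Nikiforov [1], and then apply the convexity argument of Kővári, Sós and Turán [3] and Erdős [2].

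Put
$$\eta=\frac1{r^3(r+1)},\qquad q=p-\eta,\qquad n_0(r,s)=(rs)^2\,\eta^{-rs^r-1}.$$
Let $G$ have $n\ge n_0(r,s)$ vertices and more than $pn^2/2$ edges. We find a copy of $K_r^+[s]$ in $G$. Note that $\eta n\ge2$.

**Step 1: large minimum degree.** Choose $U\subseteq V(G)$ maximizing
$$g(U)=2e(U)-q|U|(|U|+1),$$
where $e(U)$ is the number of edges inside $U$. Let $h=|U|$. Deleting a vertex from $U$ cannot increase $g$, so $G[U]$ has minimum degree at least $qh$. Also
$$h^2\ge g(U)\ge g(V(G))>\eta n^2-qn\ge\eta^2n^2,$$
so $h>\eta n$. Moreover,
$$2e(U)-ph^2=g(U)-(\eta h^2-qh)>(n-h)\bigl(\eta(n+h)-q\bigr)\ge0 .$$
By Turán's theorem, $G[U]$ contains a clique $C$ on $r+1$ vertices. From now on we work inside $G[U]$.

**Step 2: an edge in many cliques.** Let $c_w$ be the number of neighbors of $w$ in $C$, so that $\sum_{w\in U}c_w\ge(r+1)qh$. Every integer $c$ satisfies $(c-r)(c-r+1)\ge0$, which is equivalent to $\binom c2\ge(r-1)c-\binom r2$. Averaging over the pairs in $C$, we find an edge $uv$ whose common neighborhood $W$ satisfies
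$$\frac{|W|}{h}\ge\frac{\sum_{w\in U}\binom{c_w}2}{h\binom{r+1}2}\ge2pq-\frac{r-1}{r+1}\ge(r-2)\Bigl(\frac1r+\eta\Bigr)+r\eta .$$
The last step uses $2pq\ge2p^2-2\eta$ and the identity $2p^2-\frac{r-1}{r+1}=\frac{r-2}{r}+2r\eta$.

Let $T\subseteq U^r$ be the set of ordered $r$-cliques $(w_1,\dots,w_r)$ with $w_1,\dots,w_{r-1}\in W$. Each vertex has at most $(\frac1r+\eta)h$ non-neighbors, counting itself. Choosing the vertices in order, we have at least $r\eta h$ choices for each of $w_1,\dots,w_{r-1}$. For $w_r$ we have at least $h-(r-1)(\frac1r+\eta)h\ge\eta h$ choices. Hence $|T|\ge\eta^rh^r$.

**Step 3: convexity.** Choose vertices $w_{i,j}\in U$, for $1\le i\le r$ and $1\le j\le s$, independently and uniformly at random. For $0\le k\le r$, let $B_k$ be the event that
$$(w_{1,j_1},\dots,w_{k,j_k},w_{k+1,1},\dots,w_{r,1})\in T\quad\text{for all }j_1,\dots,j_k\in\{1,\dots,s\}.$$
Then $\Pr(B_0)\ge\eta^r$. For $k\ge1$, condition on all $w_{i,j}$ with $i\ne k$. The event $B_k$ is then the intersection of $s$ independent events, one for each value of $j_k$. Each has the same conditional probability as $B_{k-1}$. Jensen's inequality gives $\Pr(B_k)\ge\Pr(B_{k-1})^s$, and so $\Pr(B_r)\ge\eta^{rs^r}$.

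The probability that two of the $w_{i,j}$ coincide is at most $(rs)^2/h<\eta^{rs^r}$. Hence there are disjoint $s$-sets $Z_1,\dots,Z_r$ with $Z_1\times\dots\times Z_r\subseteq T$. In particular, $Z_1,\dots,Z_{r-1}\subseteq W$. The sets
$$Z_1,\ \dots,\ Z_{r-1},\ Z_r\cup\{u,v\}$$
are therefore disjoint and pairwise completely joined, and the last one spans the edge $uv$. So $G\supseteq K_r^+[s]$. ∎
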